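\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\def \Q{\mathbb{Q}}
\def \R{\mathbb{R}}
\def \Z{\mathbb{Z}}
\def \OO{\mathcal{O}}
\def \VV{\mathcal{V}}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mc}{\operatorname{mc}}

\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill\mbox{$\Box$}\vskip 0.5cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The complexity of finding the nearest cyclotomic integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
\noindent We prove that the closest vector problem in the ring $\Z[\zeta_N]$ is NP-complete, already when $N$ is a product of two primes, and that in its codifferent it is NP-hard to approximate when $N$ is a product of three primes. This settles the cases left open by the algorithms of Ducas and van Woerden. Under the exponential time hypothesis, the exponent in their gluing algorithm is optimal up to a constant factor, and the problem in $\Z[\zeta_N]$ cannot be solved in time $2^{n^{1-\varepsilon}}$, where $n$ is the rank.
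\vskip 0.5cm
\noindent{\bf 2020 MS Classification:} Primary 11Y16, Secondary 11H71, 11R18, 68Q17.
\end{abstract}

\section{Introduction and statement of results}

Let $\zeta_N$ be a primitive $N$th root of unity and let $t\in\Q(\zeta_N)$. We study the task of finding a cyclotomic integer $x\in\Z[\zeta_N]$ which minimizes
$$
\sum_{\sigma}|\sigma(t)-\sigma(x)|^2,
$$
where $\sigma$ runs over the complex embeddings of $\Q(\zeta_N)$. Rounding with respect to this form is the basis of H.W. Lenstra's treatment of Euclid's algorithm in cyclotomic fields \cite{Le75}. The ring $\Z[\zeta_N]$ and its codifferent are also the lattices in which one rounds and decodes in Ring-LWE cryptography \cite{LPR13}.

When $N$ has at most one odd prime factor, both lattices are orthogonal sums of root lattices of type $A$ or of their duals, and the algorithms of J.H. Conway and N.J.A. Sloane \cite{CS82} find a closest vector in polynomial time.

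When $N$ has two odd prime factors $p<q$, L. Ducas and W. van Woerden \cite{DW18} gave a polynomial time algorithm for the codifferent. For the ring itself they obtained, by a gluing construction, an algorithm using $O(pq^p)$ operations. Their work leaves two questions open: whether polynomial time is possible for the ring with two odd primes, and whether it is possible for the codifferent with three. We show that both answers are negative unless $\mathrm{P}=\mathrm{NP}$, and we give nearly matching lower bounds for the running time in the ring.

\bigskip

We first fix the notation. Put $K_N:=\Q(\zeta_N)$ and $\OO_N:=\Z[\zeta_N]$, and let
$$
\OO_N^{\vee}:=\{\beta\in K_N : \Tr(\beta\OO_N)\subset\Z\}
$$
be the {\it codifferent}. Both are lattices of rank $n:=\varphi(N)$ in $K_N\otimes\R$, which we equip with the scalar product
$$
\langle\alpha,\beta\rangle:=\frac{1}{\varphi(N)}\Tr_{K_N/\Q}(\alpha\overline{\beta})
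$$
and the associated norm $\|\cdot\|$. This product does not change when $N$ is replaced by a multiple. If $N$ is odd and squarefree, $\OO_N$ is similar to $\bigotimes_{p|N}A_{p-1}^*$ and $\OO_N^{\vee}$ is similar to $\bigotimes_{p|N}A_{p-1}$. For general $N$ they are orthogonal sums of such lattices \cite{DW18}.

An instance of the {\it closest vector problem} (CVP) in $\OO_N$ consists of $N$, of a target $t\in K_N$ given by its $n$ coordinates in the power basis, and of a rational number $D$. The question is whether $\dist(t,\OO_N)^2\leq D$. CVP in $\OO_N^{\vee}$ is defined in the same way. We write $L$ for the bit length of the instance, so that $L\geq n$. Our main result is the following.

\begin{theorem}
\label{main}
CVP in $\OO_N$ is NP-complete, even if $N$ is required to be a product of two distinct odd primes.
\end{theorem}

The {\it exponential time hypothesis} (ETH) asserts that, for some $\delta>0$, 3-SAT with $\nu$ variables cannot be solved in time $O(2^{\delta\nu})$. By \cite{IPZ01}, it implies the same statement for 3-SAT with $\nu$ clauses and for 3-colouring of graphs with $\nu$ vertices. Under this hypothesis we can be more precise.

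\begin{theorem}
\label{exponent}
Assume ETH. There is a constant $c>0$ such that, for every sufficiently large odd squarefree integer $m$, no algorithm solves CVP in the rings $\OO_{mq}$, $q$ prime, in time $O(L^{c\varphi(m)})$.
\end{theorem}

\begin{theorem}
\label{rank}
Assume ETH. Let $s\geq4$ and $\alpha<1-2/s$. No algorithm solves CVP in $\OO_N$, for $N$ a product of $s$ distinct odd primes, in time $2^{O(n^{\alpha})}L^{O(1)}$.
\end{theorem}
{\bf Remark}: The gluing method solves CVP in $\OO_{mq}$ in time $q^{O(\varphi(m))}L^{O(1)}$, as we recall after Lemma \ref{glue}. So the exponent in Theorem \ref{exponent} has the right order. If $N$ is a product of $s$ distinct odd primes and $q$ is the largest one, the same bound is at most $2^{O(n^{1-1/s}\log n)}L^{O(1)}$, to be compared with Theorem \ref{rank}.

\vskip 0.5cm

For the codifferent, hardness begins with the third prime, however small that prime is, and it extends to approximation.

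\begin{theorem}
\label{codiff}
There is a constant $\gamma_0>0$ with the following property. For every odd prime $r$, given distinct odd primes $p,q\neq r$, a target $t\in K_{pqr}$ and a rational $D>0$, it is NP-hard to distinguish between
$$
\dist(t,\OO_{pqr}^{\vee})^2\leq D\qquad\text{and}\qquad\dist(t,\OO_{pqr}^{\vee})^2\geq(1+\gamma_0)D.
$$
\end{theorem}

All our reductions are deterministic. They concern arbitrary targets in the worst case, and say nothing about targets promised to be very close to the lattice. For the ring $\OO_N$ we make no claim about approximation.

\vskip 0.5cm

For general lattices, CVP was shown to be NP-hard by P. van Emde Boas \cite{vEB81}, and D. Micciancio \cite{Mi01} constructed a fixed sequence of lattices on which it remains so. Hardness for lattices with arithmetic structure is recent. J. Liu, Y. Feng and Y. Pan \cite{LFP26} proved that CVP is NP-complete for principal ideals in cyclotomic rings of $2$-power conductor, and D.E. Martin \cite{Mar26} reduced problems on general lattices to problems on ideals in suitable number rings. In these works the ideal or the ring is designed for the reduction. In Theorem \ref{main} the ideal is the unit ideal, and the whole instance has to be encoded in the target.

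On the algorithmic side, S.T. McCormick, B. Peis, R. Scheidweiler and F. Vallentin \cite{MPSV21} extended the polynomial time algorithm for $A_k\otimes A_l$ to all zonotopal lattices. Our results show that tractability is lost on passing to the dual of $A_k\otimes A_l$, and also on tensoring it with the hexagonal lattice $A_2$. Together with the known algorithms, they give a complete classification by the number of primes.

\begin{corollary}
\label{cor}
Fix $s\geq0$ and let $N$ range over the integers with exactly $s$ distinct odd prime factors.
\begin{enumerate}
\item CVP in $\OO_N$ is in P if $s\leq1$ and is NP-complete if $s\geq2$.
\item CVP in $\OO_N^{\vee}$ is in P if $s\leq2$ and is NP-complete if $s\geq3$.
\end{enumerate}
In the NP-complete cases, no precomputed data of polynomial size depending only on $N$ allow a polynomial time solution, unless $\mathrm{NP}\subset\mathrm{P/poly}$.
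\end{corollary}

Section \ref{S2} treats conductors with one large prime factor and contains the proofs of Theorems \ref{main} and \ref{exponent}. Theorem \ref{rank} is proved in Section \ref{S3}, Theorem \ref{codiff} in Section \ref{S4} and Corollary \ref{cor} in Section \ref{S5}.

\section{Conductors with one large prime factor}
\label{S2}

An instance of the {\it multicoloured clique problem} is a graph whose vertex set is divided into parts $V_1,\ldots,V_k$. The question is whether there are pairwise adjacent vertices $x_1\in V_1,\ldots,x_k\in V_k$. We assume that there is an edge between any two parts, since otherwise the answer is clearly negative. Theorems \ref{main} and \ref{exponent} both come from the following reduction.

\begin{proposition}
\label{clique}
Let $m>1$ be odd and squarefree. Suppose that we are given an instance of the multicoloured clique problem with $k=\varphi(m)$ parts and $\ell$ vertices, and a prime
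$$
q\geq 20\,000\,m^5\ell^3.
$$
Then one can compute, in time $q^{O(1)}$ with an absolute exponent, $t\in K_{mq}$ and $D\in\Q$ such that $\dist(t,\OO_{mq})^2\leq D$ if and only if the instance has a solution.
\end{proposition}

The idea is to write the squared distance to $\OO_{mq}$ as the minimum of a sum of $q$ translates of the squared distance to $\OO_m$. Near a facet of the Voronoi cell of $\OO_m$, such a translate is a quadratic function minus the absolute value of an affine function. Adding these functions, we can force each of many linear forms to take its value in a prescribed finite set.

\subsection{Preliminary results}

If $\xi,\xi'$ are roots of unity and $\xi/\xi'$ has order $d$, then
\begin{equation}
\label{mobius}
\langle\xi,\xi'\rangle=\mu(d)/\varphi(d).
\end{equation}
By the inequality of arithmetic and geometric means, every non zero cyclotomic integer has norm at least $1$.

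The first identity below is due to J.W.S. Cassels \cite{Ca69}. The second one is a form of the gluing construction used in \cite{DW18}.

\begin{lemma}
\label{glue}
Let $q$ be a prime not dividing $m$, let $t_0,\ldots,t_{q-1}\in K_m$ and put $t:=\sum_jt_j\zeta_q^j$. Then
\begin{align}
\label{cassels}
(1-1/q)\,\|t\|^2&=\min_a\sum_{j=0}^{q-1}\|t_j-a\|^2,\\
\label{gluing}
(1-1/q)\dist(t,\OO_{mq})^2&=\min_a\sum_{j=0}^{q-1}\dist(t_j-a,\OO_m)^2,
\end{align}
where $a$ runs over $K_m\otimes\R$.
\end{lemma}
\begin{demo}
Since $K_{mq}=K_m\otimes K_q$, the product $\langle t_i\zeta_q^i,t_j\zeta_q^j\rangle$ equals $\|t_j\|^2$ if $i=j$ and $-\langle t_i,t_j\rangle/(q-1)$ otherwise. Hence
$$
(1-1/q)\,\|t\|^2=\sum_j\|t_j\|^2-\frac1q\Big\|\sum_jt_j\Big\|^2.
$$
This is the minimum in (\ref{cassels}), attained at the mean of the $t_j$. The elements of $\OO_{mq}$ are the sums $\sum_jx_j\zeta_q^j$ with $x_j\in\OO_m$. We apply (\ref{cassels}) to the $t_j-x_j$ and minimize over the $x_j$ to get (\ref{gluing}).
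\end{demo}

The proof shows that the minimum in (\ref{gluing}) is attained in $\frac1q(\sum_jt_j+\OO_m)$. Only the class of $a$ modulo $\OO_m$ matters, so there are $q^{\varphi(m)}$ candidates. Each one requires $q$ closest vector computations in $\OO_m$, which take time $2^{O(\varphi(m))}L^{O(1)}$ by \cite{MV13}. This gives the upper bound quoted in the introduction.

\vskip 0.3cm

From now on in this section, $m>1$ is odd and squarefree and $k=\varphi(m)$. Let $\VV$ be the set of those $v\in\OO_m$ with $0<\|v\|^2<2$ which are roots of unity or sums of two roots of unity of $K_m$. As $K_m$ contains $2m$ roots of unity, we have $\#\VV\leq3m^2$. We put
$$
\kappa:=\frac1k\sum_{v\in\VV}\|v\|^2,\qquad\text{so that}\qquad\frac{\#\VV}{k}\leq\kappa\leq\frac{6m^2}{k}.
$$

\begin{lemma}
\label{frame}
For every $a\in K_m\otimes\R$ we have $\sum_{v\in\VV}\langle v,a\rangle^2=\kappa\|a\|^2$.
\end{lemma}
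\begin{demo}
Consider the $\Q$-linear map $T(a):=\sum_{v\in\VV}\langle v,a\rangle v$ on $K_m$. Multiplication by $\zeta_m$ and the Galois automorphisms are isometries which preserve $\VV$, so they commute with $T$. The first fact shows that $T$ is multiplication by an element of $K_m$, and the second that this element is rational. Taking the trace of $T$, we find that it is $\kappa$.
\end{demo}

\begin{lemma}
\label{facet}
Let $v\in\VV$ and let $z\in K_m\otimes\R$ satisfy $\|z\|\leq1/(6k)$. Then $\dist(z,\OO_m)=\|z\|$ and
$$
\dist(v/2+z,\OO_m)^2=\|v\|^2/4+\|z\|^2-|\langle v,z\rangle|.
$$
\end{lemma}
\begin{demo}
The first assertion holds because $\|z\|\leq1/2$. Put $r:=\|v\|/2$. The number $k\|v\|^2$ is an integer smaller than $2k$, so $1-2r^2\geq1/(2k)$. If $w\in\OO_m$ is different from $0$ and $v$, then
$$
\|w-v/2\|^2=\frac{\|w\|^2+\|w-v\|^2}{2}-r^2\geq1-r^2.
$$
Moreover
$$
\sqrt{1-r^2}-r=\frac{1-2r^2}{\sqrt{1-r^2}+r}\geq\frac{1}{2\sqrt2\,k}\geq2\|z\|.
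$$
Thus $w$ is not closer to $v/2+z$ than $0$ is. The squared distance is therefore the smaller of $\|z+v/2\|^2$ and $\|z-v/2\|^2$.
\end{demo}

Let $U=\{u_0<\cdots<u_e\}$ be a set of integers with $U=-U$. We denote by $\Theta(U)$ the multiset which contains each midpoint $(u_{i-1}+u_i)/2$ with multiplicity $u_i-u_{i-1}$. It has $2\max U$ elements.

\begin{lemma}
\label{kinks}
The function
$$
u\longmapsto u^2-\sum_{\theta\in\Theta(U)}|u-\theta|-\dist(u,U)^2
$$
is constant on $\R$.
\end{lemma}
\begin{demo}
The function is continuous. On the open interval where $u_i$ is the unique nearest element of $U$, its derivative is
$$
2u-\big((u_i-u_0)-(u_e-u_i)\big)-2(u-u_i)=u_0+u_e,
$$
which is zero.
\end{demo}

\subsection{Proof of Proposition \ref{clique}}

We begin by translating the clique problem into conditions on the linear forms $\langle v,\cdot\rangle$, with the usual device of labelling the vertices by a Sidon set. Number the vertices $0,\ldots,\ell-1$ and put
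$$
B:=2\ell^3,\qquad\lambda(x):=B+x+2\ell x^2,\qquad M:=4kB.
$$
The labels $\lambda(x)$ lie in $[B,2B)$. A sum $\lambda(x)+\lambda(y)$ determines $x+y$ and $x^2+y^2$, hence the unordered pair $\{x,y\}$.

Let $\xi_1,\ldots,\xi_k$ be the primitive $m$th roots of unity. Because $m$ is squarefree and $1=-\zeta_p-\cdots-\zeta_p^{p-1}$ for each $p|m$, every root of unity in $K_m$ is, up to sign, a sum of distinct $\xi_i$. In particular the $\xi_i$ form a $\Z$-basis of $\OO_m$. For $i<j$, the order $d$ of $\xi_i/\xi_j$ is odd, squarefree and greater than $1$. We set $\varepsilon_{ij}:=-\mu(d)$. By (\ref{mobius}),
$$
\|\xi_i+\varepsilon_{ij}\xi_j\|^2=2-2/\varphi(d).
$$
So the $\xi_i$ and the $\xi_i+\varepsilon_{ij}\xi_j$ are pairwise distinct elements of $\VV$. To each $v\in\VV$ we attach a non empty symmetric set of integers $U_v\subset[-M,M]$:
\begin{itemize}
\item if $v=\xi_i$, then $U_v:=\{\pm\lambda(x) : x\in V_i\}$;
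\item if $v=\xi_i+\varepsilon_{ij}\xi_j$, then $U_v$ consists of the numbers $\pm(\lambda(x)+\varepsilon_{ij}\lambda(y))$, where $x\in V_i$ and $y\in V_j$ are adjacent;
\item otherwise $U_v:=\Z\cap[-M,M]$.
\end{itemize}

We claim that the instance has a solution if and only if there is $b\in K_m\otimes\R$ such that
\begin{equation}
\label{system}
\langle v,b\rangle\in U_v\qquad\text{for all }v\in\VV.
\end{equation}
Given a solution $x_1,\ldots,x_k$, define $b$ by $\langle\xi_i,b\rangle=\lambda(x_i)$. The conditions of the first two kinds hold. Every $v\in\VV$ is a sum of at most $2k$ terms $\pm\xi_i$, so the remaining conditions hold too. Conversely, suppose that $b$ satisfies (\ref{system}). Then $\langle\xi_i,b\rangle=\pm\lambda(x_i)$ for some $x_i\in V_i$, and for $i<j$ there are adjacent vertices $x\in V_i$, $y\in V_j$ and signs such that
$$
\pm\lambda(x_i)\pm\lambda(x_j)\pm\lambda(x)\pm\lambda(y)=0.
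$$
Since the labels lie in $[B,2B)$, exactly two of the signs are positive. We thus have two pairs of vertices with the same sum of labels, and these pairs coincide. As $V_i$ and $V_j$ are disjoint, this gives $x_i=x$ and $x_j=y$, and the claim follows. We also note that, by Lemma \ref{frame}, (\ref{system}) implies
\begin{equation}
\label{sizeb}
\|b\|^2\leq M^2\,\#\VV/\kappa\leq kM^2.
\end{equation}

\vskip 0.3cm

We now define the target. Put $\eta:=\kappa/q$. For each $v\in\VV$ and each $\theta\in\Theta(U_v)$, counted with multiplicity, we write down the two elements
\begin{equation}
\label{pair}
v/2+z_{v,\theta}\quad\text{and}\quad-z_{v,\theta},\qquad\text{where }z_{v,\theta}:=\eta\theta v/\|v\|^2.
\end{equation}
This produces a list of $R\leq4M\,\#\VV\leq96m^3\ell^3$ elements of $K_m$. Put $\rho:=1/(12k)$. Since $\eta M\leq48m^2\ell^3/q$, the hypothesis on $q$ gives
\begin{equation}
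\label{small}
\eta M\sqrt{k}\leq\rho\qquad\text{and}\qquad q\geq145k^2R.
\end{equation}
We complete the list with zeros to obtain $t_0,\ldots,t_{q-1}$, and we set
$$
t:=\sum_jt_j\zeta_q^j,\qquad F(a):=\sum_j\dist(t_j-a,\OO_m)^2.
$$
By (\ref{small}) we have $\|z_{v,\theta}\|\leq\rho$, and so $\|t_j\|\leq1$ for all $j$.

The function $F$ is periodic modulo $\OO_m$. It therefore attains its minimum at a point $a$ with $\|a\|=\dist(a,\OO_m)$. Looking at the added zeros, we see that
$$
(q-R)\|a\|^2\leq F(a)\leq F(0)\leq R.
$$
By (\ref{small}), the minimum of $F$ is thus attained in the ball $\|a\|\leq\rho$.

On this ball Lemma \ref{facet} applies to every term of $F$. Each added zero contributes $\|a\|^2$, and the two elements (\ref{pair}) together contribute
$$
\|v\|^2/4+2\|z_{v,\theta}\|^2+2\|a\|^2-|\langle v,a\rangle-\eta\theta|.
$$
Write $a=\eta b$. By Lemma \ref{frame} and the choice of $\eta$, we have $q\|a\|^2=\eta\sum_v\langle v,b\rangle^2$. Using Lemma \ref{kinks}, we obtain on the ball
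\begin{align*}
F(\eta b)&=C'+\eta\sum_{v\in\VV}\Big(\langle v,b\rangle^2-\sum_{\theta\in\Theta(U_v)}|\langle v,b\rangle-\theta|\Big)\\
&=C+\eta\sum_{v\in\VV}\dist\big(\langle v,b\rangle,U_v\big)^2,
\end{align*}
where $C'$ and $C$ are rational numbers independent of $b$. By (\ref{sizeb}) and (\ref{small}), $\eta b$ lies in the ball whenever $b$ satisfies (\ref{system}). Hence $\min F\leq C$ if and only if (\ref{system}) has a solution.

In view of (\ref{gluing}) we can take $D:=qC/(q-1)$. The constant $C$ is found by setting $b=0$ in the formulas above, and all the computations take time polynomial in $q$.\hfill\mbox{$\Box$}

\subsection{Proof of Theorems \ref{main} and \ref{exponent}}
\label{S23}

CVP belongs to NP for lattices given by a rational Gram matrix, a closest vector being a certificate. The multicoloured clique problem is NP-hard. Given an instance with $k_0$ parts, choose an odd prime $p>k_0$ with $p=O(k_0)$. Add parts consisting of a single vertex, adjacent to all the others, until there are $p-1$ parts. Then apply Proposition \ref{clique} with $m=p$ and with the least admissible prime $q$. By Bertrand's postulate, $q$ is polynomially bounded in the number of vertices. This proves Theorem \ref{main}.

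For Theorem \ref{exponent} we use the standard grouping argument, see \cite{CHKX06}. Fix $m$ and put $k=\varphi(m)$. Given a graph with $\nu$ vertices, divide them into $k$ groups of size at most $\lceil\nu/k\rceil$. Let $V_i$ be the set of proper 3-colourings of the $i$th group, and join two colourings of different groups when their union is proper. The graph is 3-colourable if and only if this instance has a multicoloured clique, and the instance has $\ell\leq k3^{\lceil\nu/k\rceil}$ vertices.

Proposition \ref{clique} turns it into an instance of CVP in some $\OO_{mq}$. The time taken, and hence $L$, is $O_m(2^{c_1\nu/k})$ with $c_1$ absolute. An algorithm running in time $O(L^{ck})$ would therefore decide 3-colourability in time
$$
O_m\big(2^{c_1\nu/k}+2^{c_1c\nu}\big).
$$
This contradicts ETH if $c$ is a small enough constant and $k$ is large enough.\hfill\mbox{$\Box$}

\section{Conductors with many prime factors}
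\label{S3}

In the previous reduction the rank is much larger than the size of the problem encoded. To prove Theorem \ref{rank} we must use almost all of the rank. We shall take as target one half of a sum of roots of unity, and make each term carry one Boolean variable.

\subsection{Preliminary results}

Let $N=p_1\cdots p_s$ be a product of distinct odd primes and let
$$
\Omega:=\prod_{i=1}^s\{0,\ldots,p_i-1\}.
$$
For $\omega\in\Omega$ and for an array $y\in\Q^{\Omega}$ we put
$$
\zeta^{\omega}:=\zeta_{p_1}^{\omega_1}\cdots\zeta_{p_s}^{\omega_s},\qquad[y]:=\sum_{\omega\in\Omega}y_{\omega}\zeta^{\omega}.
$$
The elements of $\OO_N$ are the $[x]$ with $x\in\Z^{\Omega}$. With $w_i:=1/(p_i-1)$, formula (\ref{mobius}) reads
\begin{equation}
\label{gram}
\langle\zeta^{\omega},\zeta^{\omega'}\rangle=\prod_{i\,:\,\omega_i\neq\omega_i'}(-w_i).
\end{equation}

By the theorems of H.B. Mann \cite{Ma65} and of Conway and A.J. Jones \cite{CJ76}, a minimal vanishing sum of roots of unity can involve a prime $p$ only if it has at least $p$ terms. The next lemma is a metric statement of the same kind. If the target uses few of the $p$th roots of unity for each $p$, then vanishing sums are of no help in approximating it.

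\begin{lemma}
\label{box}
Let $b$ be a positive integer such that $\prod_i(1+b/p_i)<3/2$, and let $(\omega_c)_{c\in W}$ be a finite family of points, not necessarily distinct, in the box $\mathcal{B}:=\{0,\ldots,b-1\}^s$. Then
$$
\dist\Big(\frac12\sum_{c\in W}\zeta^{\omega_c},\OO_N\Big)=\frac12\min_{\sigma\in\{\pm1\}^W}\Big\|\sum_{c\in W}\sigma_c\zeta^{\omega_c}\Big\|.
$$
\end{lemma}
\begin{demo}
Let $t$ be the target. Every $\frac12\sum_c\sigma_c\zeta^{\omega_c}$ is congruent to $t$ modulo $\OO_N$, so the left hand side is at most the right hand side.

For the converse, take $x\in\Z^{\Omega}$ such that $[x]$ is closest to $t$. We first show that $x$ can be chosen with support in $\mathcal{B}$. Fix $i$, and let $x_0,\ldots,x_{p_i-1}$ be the slices of $x$ obtained by fixing the $i$th coordinate. Write $t=\sum_jt_j\zeta_{p_i}^j$ with $t_j\in K_{N/p_i}$ and $t_j=0$ for $j\geq b$. By (\ref{cassels}) there is an $a$ such that
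$$
(1-1/p_i)\,\|t-[x]\|^2=\sum_j\|t_j-[x_j]-a\|^2.
$$
Choose $j_0\geq b$ for which $\|[x_{j_0}]+a\|$ is least, and replace $x_j$ by $x_{j_0}$ for all $j\geq b$. By (\ref{cassels}) again, the distance to $t$ does not increase. Now subtract $x_{j_0}$ from every slice. This leaves $[x]$ unchanged, since $\sum_j\zeta_{p_i}^j=0$. The new array vanishes where $\omega_i\geq b$. Both operations preserve the corresponding property for the other coordinates, so we can treat $i=1,\ldots,s$ in turn.

Let $n_{\omega}$ be the number of $c$ with $\omega_c=\omega$, and put $y_{\omega}:=n_{\omega}/2-x_{\omega}$. Then $[y]=t-[x]$ and $y$ is supported in $\mathcal{B}$. As $[x]\pm\zeta^{\omega}$ is not closer to $t$ than $[x]$ is, we have $|\langle[y],\zeta^{\omega}\rangle|\leq1/2$ for all $\omega$. On the other hand, for $\omega\in\mathcal{B}$, (\ref{gram}) gives
$$
\sum_{\omega'\in\mathcal{B},\ \omega'\neq\omega}|\langle\zeta^{\omega},\zeta^{\omega'}\rangle|=\prod_{i=1}^s\big(1+(b-1)w_i\big)-1<\frac12.
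$$
Taking $\omega$ with $|y_{\omega}|$ maximal, we deduce that $\max|y_{\omega}|<1$. Hence $y_{\omega}=0$ if $n_{\omega}$ is even and $y_{\omega}=\pm1/2$ if $n_{\omega}$ is odd. In both cases $2y_{\omega}$ is a sum of $n_{\omega}$ signs, which proves the lemma.
\end{demo}

For a graph $\Gamma$, let $\mc(\Gamma)$ be the largest number of edges in a cut. We need the following known result. It is obtained by composing I. Dinur's PCP theorem of quasilinear length \cite{Di07} with the linear size reductions of C.H. Papadimitriou and M. Yannakakis \cite{PY91}.

\begin{theorem}
\label{pcp}
There are constants $\Delta,\gamma>0$ and a polynomial time algorithm with the following property. From a 3-SAT formula with $\nu$ clauses it produces an integer $\tau$ and a simple graph $\Gamma=(V,E)$ of maximum degree at most $\Delta$, with $1\leq\#E\leq\nu(\log\nu)^{O(1)}$. If the formula is satisfiable then $\mc(\Gamma)\geq\tau$, and otherwise $\mc(\Gamma)\leq\tau-\gamma\,\#E$.
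\end{theorem}

\subsection{Proof of Theorem \ref{rank}}

Let $\Gamma$ be as in Theorem \ref{pcp}. We remove its isolated vertices, orient each edge arbitrarily and put $e:=\#E$. In this proof the implied constants depend only on $s$ and $\Delta$. Set
$$
P:=\big\lceil Ce^{1/(s-2)}\big\rceil,
$$
where $C$ is a large constant to be fixed later, and take for $p_1,\ldots,p_s$ distinct primes in $(P,2P]$. Then $1/(2P)<w_i\leq1/P$.

The terms of the target will be indexed by the following set of words of length $s$ over the alphabet $V$:
$$
W:=\big\{v^ju^{s-j} : (u,v)\in E,\ 0\leq j\leq s,\ j\neq2\big\}.
$$
Thus we pass from $u^s$ to $v^s$ by changing one letter at a time, except that the second and third letters are changed together. In each word these two letters are equal, and we call their common value the {\it owner} of the word. Two words are {\it related} if some letter occurs in both. We have $\#W\leq se$, each word is related to at most $A:=2s\Delta$ words, and words with the same owner are related. With respect to the Hamming distance, $W$ has the following properties.
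\begin{enumerate}
\item[(a)] The words with a given owner are connected by steps of length $1$.
\item[(b)] Words with different owners are at distance at least $2$. The pairs for which equality holds are exactly the pairs $\{vu^{s-1},v^3u^{s-3}\}$ with $(u,v)\in E$.
\end{enumerate}
Only the last assertion needs an argument. Two words at distance $2$ with different owners $u$ and $v$ agree outside the positions $2$ and $3$. The owner of a word also occurs in position $1$ or in position $4$. So, after exchanging the names of $u$ and $v$ if necessary, both words have $v$ in position $1$ and $u$ in position $4$. The word owned by $u$ is then $vu^{s-1}$, so that $(u,v)\in E$, and the other word is $v^3u^{s-3}$.

\vskip 0.3cm

Next we place the words in a box. Colour $V$ greedily with $\chi:=\Delta^2+1$ colours, so that distinct vertices at distance at most $2$ in $\Gamma$ have different colours. Put $b_0:=\lfloor P/(3s\chi)\rfloor$ and $b:=\chi b_0$. The hypothesis of Lemma \ref{box} holds, because $(1+1/(3s))^s<3/2$. Divide $\{0,\ldots,b-1\}$ into $\chi$ intervals of length $b_0$, one for each colour. For $u\in V$ and $1\leq i\leq s$ we shall choose $X_{u,i}$ in the interval attached to the colour of $u$. For words $c=c_1\cdots c_s$ and $c'$ in $W$ we then put
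$$
\omega_c:=(X_{c_1,1},\ldots,X_{c_s,s}),\qquad g(c,c'):=\langle\zeta^{\omega_c},\zeta^{\omega_{c'}}\rangle.
$$

If $c$ and $c'$ are related, all their letters are at distance at most $2$ from each other in $\Gamma$. Whatever the choice of the $X_{u,i}$, we therefore have
\begin{equation}
\label{related}
g(c,c')=\prod_{i\,:\,c_i\neq c_i'}(-w_i).
\end{equation}
If $c$ and $c'$ are not related and the $X_{u,i}$ are independent and uniform, the expectation of $|g(c,c')|$ is at most $(1/b_0+1/P)^s=O(P^{-s})$. So there is a choice for which
\begin{equation}
\label{unrelated}
\sum_{c,c'\text{ not related}}|g(c,c')|=O(e^2P^{-s}).
\end{equation}
We can find one in polynomial time by the method of conditional expectations, fixing the $X_{u,i}$ one after the other. Indeed, each conditional expectation is a sum of $O(e^2)$ products of $s$ explicit rational numbers.

\vskip 0.3cm

Our target is $t:=\frac12\sum_{c\in W}\zeta^{\omega_c}$. By Lemma \ref{box} and (\ref{unrelated}),
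$$
4\dist(t,\OO_N)^2=\min_{\sigma\in\{\pm1\}^W}H(\sigma)+O(e^2P^{-s}),
$$
where $H(\sigma)$ is the sum of $\sigma_c\sigma_{c'}g(c,c')$ over the ordered pairs of related words, including those with $c=c'$.

Suppose that $\sigma$ is not constant on the words owned by some $u$, and set it equal to $1$ on all of them. By (b) and (\ref{related}), no term coming from a pair at distance $1$ increases. By (a), at least two of these terms decrease, each by more than $1/P$. At most $2A^2$ other terms change, each by at most $2/P^2$. So $H$ decreases if $P\geq2A^2$, which we may assume.

The minimum of $H$ is therefore attained when $\sigma_c$ depends only on the owner of $c$. For such a $\sigma$, write $\sigma_u$ for its value on the words owned by $u$. Then (b) and (\ref{related}) give
$$
H(\sigma)=H_0+2w_2w_3\sum_{(u,v)\in E}\sigma_u\sigma_v+O(eP^{-3}),
$$
where $H_0$ is the sum of $g(c,c')$ over the pairs with the same owner. The number $H_0$ can be computed in polynomial time. We conclude that
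$$
4\dist(t,\OO_N)^2=H_0+2w_2w_3\big(e-2\mc(\Gamma)\big)+O(eP^{-3}+e^2P^{-s}).
$$
Here $4w_2w_3>P^{-2}$, and the error term is $O(eP^{-2}/C)$. If $C$ is large enough in terms of $s$, $\Delta$ and $\gamma$, a single instance of CVP, with
$$
4D:=H_0+2w_2w_3(e-2\tau+\gamma e),
$$
separates the two cases of Theorem \ref{pcp}.

The reduction takes polynomial time, and the rank satisfies
$$
n\leq(2P)^s\leq\nu^{s/(s-2)+o(1)}.
$$
If $\alpha<1-2/s$, then $n^{\alpha}=o(\nu)$. An algorithm running in time $2^{O(n^{\alpha})}L^{O(1)}$ would thus solve 3-SAT in time $2^{o(\nu)}$, contrary to ETH.\hfill\mbox{$\Box$}

\section{Closest vectors in the codifferent}
\label{S4}

The codifferent can be identified with a lattice of integer tables whose line sums vanish. Feasibility problems for three-way tables with given line sums were shown to be NP-complete by R.W. Irving and M.R. Jerrum \cite{IJ94}, and for tables with only three layers by J. De Loera and S. Onn \cite{DO04}. Our construction is in the spirit of theirs. It uses a number of entries which is linear in the size of the formula, and this is what produces a gap.

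\subsection{Preliminary results}

We keep the notation $\Omega$ and $[y]$ of Section \ref{S3}. A {\it line} is a subset of $\Omega$ obtained by fixing all coordinates but one. Let $Y\subset\R^{\Omega}$ be the space of arrays whose sum along every line is zero, and put $\Lambda_N:=Y\cap\Z^{\Omega}$. We write $|\cdot|$ for the usual Euclidean norm on $\R^{\Omega}$ and $\Pi$ for the orthogonal projection onto $Y$.

\begin{lemma}
\label{tables}
The map $y\mapsto[y]/N$ is a bijection from $Y\cap\Q^{\Omega}$ to $K_N$. It sends $\Lambda_N$ onto $\OO_N^{\vee}$ and divides squared norms by $N\varphi(N)$.
\end{lemma}
\begin{demo}
We have $\Pi=\bigotimes_i(I-J/p_i)$, where $J$ is the matrix with all entries equal to $1$. So (\ref{gram}) says that
$$
\varphi(N)\,\langle[y],[y']\rangle=N\,(y\cdot\Pi y').
$$
This gives the assertion on norms, and then bijectivity since $\dim Y=\varphi(N)$. For $y\in Y\cap\Q^{\Omega}$ it also gives $\Tr\big(\overline{\zeta^{\omega}}\,[y]/N\big)=y_{\omega}$. The $\overline{\zeta^{\omega}}$ generate $\OO_N$, so $[y]/N\in\OO_N^{\vee}$ if and only if $y$ is integral.
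\end{demo}

\begin{lemma}
\label{margins}
If all line sums of $y\in\Q^{\Omega}$ are integers, one can compute in polynomial time an array in $\Z^{\Omega}$ with the same line sums.
\end{lemma}
\begin{demo}
Let $\pi_i$ be the operator which replaces each line in direction $i$ by its sum, placed at the index $0$, and zeros elsewhere. The $\pi_i$ commute, so $y':=\prod_i(1-\pi_i)y$ belongs to $Y$. Each $\pi_iy$ is integral. Expanding the product, we see that $y-y'$ is integral.
\end{demo}

An instance of {\it 1-in-3-SAT} is a system of $h$ equations of the form $z+z'+z''=1$ in variables with values in $\{0,1\}$. A variable may be repeated within an equation. The following consequence of the PCP theorem is standard.

\begin{lemma}
\label{onein3}
There are constants $\Delta,\gamma>0$ for which the following problem is NP-hard. Given an instance of 1-in-3-SAT in which each variable occurs at most $\Delta$ times, distinguish between the case where it has a solution and the case where every assignment violates at least $\gamma h$ equations.
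\end{lemma}
\begin{demo}
The analogous statement holds for 3-SAT \cite{ALMSS98,PY91}. We use a local replacement of the kind introduced by T.J. Schaefer \cite{Sc78}. A clause $l_1\vee l_2\vee l_3$ is true if and only if the system
$$
\overline{l_1}+a+b=1,\qquad l_2+b+c=1,\qquad\overline{l_3}+c+d=1
$$
can be solved in new variables $a,b,c,d\in\{0,1\}$. The negation $\overline{z}$ of a variable is expressed by $z+\overline{z}+f=1$ and $f+f+f'=1$, with $\overline{z},f,f'$ new for each use. Each clause is thus replaced by a bounded number of equations. This preserves both the bound on occurrences and the gap, up to constant factors.
\end{demo}

\subsection{Proof of Theorem \ref{codiff}}

Take an instance as in Lemma \ref{onein3}, and distinct primes $p,q>\max(8h,r)$ of size $O(h+r)$. Put $N:=pqr$. We call the three coordinates of a point of $\Omega$ its {\it row}, its {\it column} and its {\it layer}. A {\it switch} of type $i\in\{0,1,2\}$ is a pair of points with the same row and the same column, lying in the layers $i$ and $i+1\bmod3$. We say that it has the value $u$ in an array if its two entries are $u$ and $1-u$, in this order. We place switches as follows.
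\begin{enumerate}
\item A variable with $d$ occurrences receives $2d$ rows $\rho_1,\ldots,\rho_{2d}$, ordered cyclically, and $2d$ columns. The $j$th of these columns contains one switch in the row $\rho_j$ and one in the row $\rho_{j+1}$. Both have type $1$ if $j$ is odd and type $2$ if $j$ is even.
\item Each equation receives two columns. The $j$th occurrence of a variable gives two switches of type $0$. One lies in the row $\rho_{2j-1}$ and in the first column of the equation concerned. The other lies in the row $\rho_{2j}$ and in the second column.
\end{enumerate}
This uses $6h$ rows and $8h$ columns. Each of these rows contains exactly one switch of each type, in three different columns, so the switches occupy $36h$ points.

Let $y^*$ be the array, zero outside the switches, in which the switches have the value $1/3$ in the rows $\rho_j$ with $j$ odd and $2/3$ in the rows $\rho_j$ with $j$ even. Its non zero line sums are the following:
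\begin{itemize}
\item $1$ along the line which contains both points of a switch;
\item $1$ along a used row, in each of the layers $0,1,2$;
\item $1$ along a column of a variable, in each of the two layers met by its switches;
\item $1$ and $2$ along the first column of an equation, in the layers $0$ and $1$ respectively, and $2$ and $1$ along its second column.
\end{itemize}
By Lemma \ref{margins} we can compute $x^*\in\Z^{\Omega}$ with these line sums. The set of all integer arrays with these line sums is $x^*+\Lambda_N$.

Let $y^0$ be the array equal to $1/2$ on the switches and to $0$ elsewhere. We put
$$
y:=\Pi(y^0-x^*),\qquad C_0:=|(1-\Pi)(y^0-x^*)|^2,\qquad D_0:=9h-C_0.
$$
As $x^*-y^*\in Y$, we have $0\leq C_0\leq|y^0-y^*|^2=h$, and so $0<D_0\leq9h$. By Pythagoras' theorem,
\begin{equation}
\label{pyth}
\dist(y,\Lambda_N)^2=\min_{x\in x^*+\Lambda_N}|y^0-x|^2-C_0.
\end{equation}

Suppose that the instance has a solution. For a variable with the value $z$, give its switches the value $z$ in the rows of odd index and $1-z$ in the rows of even index. With zeros elsewhere, this defines an integer array $x$ with the required line sums and with $|y^0-x|^2=9h$. Hence $\dist(y,\Lambda_N)^2\leq D_0$.

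Now let $x\in x^*+\Lambda_N$ be arbitrary. Call an entry {\it bad} if it lies on a switch and is not $0$ or $1$, or if it lies outside the switches and is not $0$. If there are $\beta$ bad entries, then
\begin{equation}
\label{bad}
|y^0-x|^2\geq9h+\beta.
\end{equation}
Call a row or a column {\it clean} if it contains no bad entry in any layer, and call a variable clean if all its rows and columns are. At most $2\beta$ variables are not clean.

In a clean row, the two entries of each switch add up to $1$, so the three switches have values $u_0,u_1,u_2\in\{0,1\}$, indexed by type. The sum along the row in the layer $i$ is $u_i+1-u_{i-1}$, with indices modulo $3$. It equals $1$, and so $u_0=u_1=u_2$. For a clean variable, the column sums show that this common value alternates between $z$ and $1-z$ along $\rho_1,\ldots,\rho_{2d}$, for some $z\in\{0,1\}$. We assign this value $z$ to the variable, and arbitrary values to the variables which are not clean.

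If the variables and the first column of an equation are all clean, the sum along this column in the layer $0$ shows that the equation is satisfied. So at most $(2\Delta+1)\beta$ equations are violated. In the second case of Lemma \ref{onein3} we get $\beta\geq\gamma h/(2\Delta+1)$. Then (\ref{pyth}) and (\ref{bad}) give
$$
\dist(y,\Lambda_N)^2\geq D_0+\frac{\gamma h}{2\Delta+1}\geq(1+\gamma_0)D_0,\qquad\gamma_0:=\frac{\gamma}{9(2\Delta+1)}.
$$
By Lemma \ref{tables}, the theorem follows with $t:=[y]/N$ and $D:=D_0/(N\varphi(N))$.\hfill\mbox{$\Box$}

\section{A dichotomy according to the number of primes}
\label{S5}

It remains to deduce Corollary \ref{cor}. The polynomial time cases are those of \cite{CS82} and \cite{DW18}, and all the problems are in NP.

For $\OO_N$ and $s\geq2$, we repeat the proof of Theorem \ref{main} in Subsection \ref{S23}. We take for $m$ the product of $s-2$ fixed odd primes and of a larger prime $p>k_0$, and we pad the instance to $\varphi(m)$ parts.

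For $\OO_N^{\vee}$, the case $s=3$ is contained in Theorem \ref{codiff}. Let $p'$ be an odd prime not dividing $N$. The lattice $\Lambda_{Np'}$ consists of the $p'$-tuples of elements of $\Lambda_N$ whose sum is zero. For $y\in Y$ we therefore have
$$
\dist\big((y,-y,0,\ldots,0),\Lambda_{Np'}\big)^2=2\dist(y,\Lambda_N)^2.
$$
Indeed, the first two components give the lower bound, and it is attained at $(x,-x,0,\ldots,0)$ with $x\in\Lambda_N$ closest to $y$. We choose $p$ and $q$ larger than $s-3$ fixed odd primes different from $r$, and adjoin these primes one at a time. This gives hardness for every $s\geq3$, with the same gap.

Finally, in all these reductions $N$ is bounded by a polynomial in the length of the original instance. Precomputed data of polynomial size for all such $N$ would form an advice string of polynomial length, and a polynomial time algorithm using them would give $\mathrm{NP}\subset\mathrm{P/poly}$.\hfill\mbox{$\Box$}

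\end{document}
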